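# Soft cores as stepped hard cores: the optimal order of accuracy and the SCOZA equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Høye and Reiner extended the Self-Consistent Ornstein-Zernike Approximation (SCOZA) to soft molecules by means of a hard core with a temperature-dependent diameter. This replacement is in error at second order in the softness $\xi$, while density-dependent diameters formally reach fourth order. Here the soft core is replaced by a core with $k$ steps that depend on temperature only and are fixed by Gaussian quadrature. We prove that the error in the pressure is $O(\xi^{2k})$ for $k\le6$ and $O(\xi^{14}\ln^2(1/\xi))$ for $k=7$, at any activity and regardless of phase transitions. The exponent 14 is optimal for every recipe based on finitely many moments of the core. The limit is set by a planar hexagon of spheres around a seventh, whose leading contribution, of order 13, cancels. Finally, the repulsive internal energy and the unit-diameter SCOZA equation are extended to stepped cores.

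## I. Introduction

SCOZA closes the Ornstein-Zernike equation with a free parameter, which is fixed by requiring the energy and compressibility routes to agree. It goes back to Høye and Stell [1]. Dickman and Stell solved it below the critical temperature for the lattice gas [2], and it gives accurate phase diagrams for hard spheres with Yukawa attraction [3].

Høye and Reiner [4] brought soft cores into the self-consistency problem through an effective diameter $d(\beta)$. They obtained the repulsive internal energy from the virial theorem and mapped the problem onto unit hard spheres with a temperature-dependent interaction. Schöll-Paschinger and Reiner [5] instead added the perturbative correction of Ben-Amotz and Stell [6] to the hard-core SCOZA. They found the coexistence curve to be sensitive to the choice of diameter, so the error made in replacing the core matters.

Expansions in the softness go back to Rowlinson [7] and to Barker and Henderson [8], whose diameter is correct to first order. Andersen, Weeks and Chandler [9] reduced the free energy error to fourth order with a density-dependent diameter, a method refined by Lado [10]. These orders come from formal expansions about the hard sphere fluid. Stepped versions of continuous potentials have been studied numerically, for instance in Ref. [11].

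Higher orders depend on how smooth the cavity function is at contact. Stillinger related singularities of the pair distribution to clusters of touching spheres [12]. Santos and Malijevský exhibited fourth-order singularities at contact in individual diagrams [13]. The tools we use for such clusters, stresses and their quadratic forms, come from rigidity theory [14]. Kallus and Holmes-Cerfon applied second-order rigidity to the free energy of sticky clusters [15].

In the present work we keep the dependence on temperature only, but allow several steps, and determine the best order that can be reached (section II). The proof rests on a classification of small stressed clusters (section III). Repeated integration by parts then bounds the error (section IV), apart from one cluster whose leading term cancels (section V). The same cluster shows that the order cannot be raised (section VI). We end with the internal energy and the SCOZA equation (section VII).

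## II. Interaction and stepped hard cores

Write the pair interaction as $\phi_0+\psi$, with $\phi_0$ repulsive. The factor $E(r)=e^{-\beta\phi_0(r)}$ rises from 0 to 1, so it is the distribution function of a probability measure $\nu$. Hard spheres correspond to a point mass. The mean of $\nu$ is the Barker-Henderson diameter, which is our unit of length until section VII.

We make two assumptions.

- The measure $\nu$ is carried by $[1-\delta,1+\delta]$, where $\delta>0$ is a universal constant fixed in section IV.
- The tail $\Psi=\beta\psi$ is smooth, with $|\Psi^{(j)}(r)|\le Kr^{-4}$ for $r\ge\frac12$ and $j\le13$. It may have either sign and need not be weak.

The softness and the moments are
$$\xi=\Big(\int|s-1|^{14}d\nu\Big)^{1/14},\qquad M_j=\int(s-1)^j\,d\nu .$$
For a repulsion $r^{-n}$ with large $n$, one moves its far end smoothly into $\Psi$ and places a hard core at $1-\delta$, where $E$ is doubly exponentially small. Then $\xi=O(1/n)$, with $K$ independent of $n$.

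**Upper bound.** *Let $\nu$ and $\nu^*$ have softness at most $\xi$ and equal moments of order less than $J$. For a common tail and any activity $z\le z_0$,*
$$|\beta p-\beta p^*|\le\begin{cases}C\xi^J,&J\le12,\\ C\xi^{14}\ln^2(1/\xi),&J=14,\end{cases}\tag{1}$$
*where $z_0$ is arbitrary and $C$ depends only on $z_0$ and $K$.*

By Legendre transformation, the same bound holds for the free energy density at any density that both fluids reach with $z\le z_0$.

Now take for $\nu^*$ the $k$-point Gaussian rule of $\nu$, with nodes $s_i$ and weights $c_i>0$ [16]. It describes a hard core followed by $k-1$ shoulders,
$$E^*(r)=\sum_{i=1}^kc_i\,\theta(r-s_i).\tag{2}$$
It reproduces the moments of order less than $2k$, and its nodes lie in $[1-\delta,1+\delta]$. For $k\le7$ its softness is at most $\xi$, since the rule underestimates integrals of functions with nonnegative $2k$-th derivative. Thus (1) applies with $J=2k$. For $k=2$, the $s_i-1$ are the roots of $x^2-(M_3/M_2)x-M_2$.

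The case $k=1$ is the replacement used in Ref. [4], up to a shift of $d$ of order $\xi^2$. No choice of $d(\beta)$ does better. To see this, take $\Psi=0$ and a fixed profile of shrinking width. Matching the second virial coefficient requires $d-1\simeq M_2$. The third coefficient weights the core with $r^2(2-r)^2(r+4)$ in place of $r^2$, and requires $d-1\simeq M_2/10$.

**Lower bound.** *Let $\Psi=0$, and fix any $J$ and $z_0>0$. For every small $\xi$ there are two measures on $[1-\xi,1+\xi]$, with equal moments of order less than $J$, whose seventh Mayer coefficients and pressures satisfy*
$$|b_7-b_7^*|\ge c\,\xi^{14},\qquad \sup_{z\le z_0}|\beta p-\beta p^*|\ge\frac{c\,\xi^{14}}{\ln^{14}(1/\xi)},\tag{3}$$
*with $c>0$ independent of $\xi$.*

A recipe that uses only these moments assigns the same substitute to both cores. It therefore cannot have an order higher than 14.

## III. Stresses in small clusters

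Consider finitely many points in $\mathbb R^3$ with mutual distances at least 1. Pairs at distance 1 are *contacts*. A *stress* is a set of numbers $\omega_{ij}$ on contacts, not all zero, with $\sum_j\omega_{ij}(x_j-x_i)=0$ for every $i$. Its *bonds* are the contacts with $\omega_{ij}\ne0$, and the words point, degree and neighbor refer to these bonds.

A *flex* of a set of contacts is a displacement $u$ that preserves their lengths to first order. The *rank* of a stress is the rank of $H(u)=\sum\omega_{ij}|u_i-u_j|^2$ on the flexes.

The basic example is the *wheel*, a regular planar hexagon with its center. It has $\omega=1$ on the six spokes and $\omega=-1$ on the six rim bonds. Its nontrivial flexes are normal to the plane. On the six heights relative to the center, $H$ has eigenvalues $2\cos(\pi l/3)-1$. The rank is thus 4 and the signature is $(1,3)$.

We prove the following.

- **(G1)** A stress with at most seven points, or at most twelve bonds, is a wheel.
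- **(G2)** A set of at most fourteen contacts carries at most one stress, up to a factor. On the flexes of the set, its rank is at least 4 if there are at most thirteen contacts, and at least 2 otherwise.

Until the last step we consider a *minimal* stress, one whose bonds carry no stress with fewer bonds. We assume it has at most seven points or at most thirteen bonds. A point is *extreme* if it is a corner of the convex hull.

### Local rules

**(a)** A point of degree 2 is the midpoint of its neighbors, and a point of degree 3 is coplanar with them. Extreme points have degree at least 3. A point in a plane has either no neighbor off that plane or at least two. Hence there is never exactly one point off a plane. If there are exactly two, they have the same neighbors in it.

**(b)** A point of degree 3 whose bonds lie in an open half plane is a *fan*. Every extreme point of degree 3 is a fan. Let $\alpha,\alpha'\ge60^\circ$ be the angles between the middle bond and the two outer ones. The stresses are proportional to $\sin\alpha'$, $-\sin(\alpha+\alpha')$, $\sin\alpha$.

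The middle stress is therefore opposite in sign to the outer ones and no larger than either. The sum $\sigma$ of the three exceeds each in modulus, except that equality occurs for the *regular* fan $\alpha=\alpha'=60^\circ$. At any other point of degree 3 the stresses have one sign, and $|\sigma|$ again exceeds each.

**(c)** The diagonals of a closed path of four unit bonds obey $D^2+D'^2\le4$, with equality only for a planar rhombus. The outer neighbors of a fan are at least $\sqrt3$ apart. They are thus not bonded, and any common neighbor of theirs, besides the fan, is its middle neighbor.

**(d)** Two bonded points of degree 3 with the same two other neighbors form a planar rhombus, a *diamond*. Its *tips* are $\sqrt3$ apart, and it loads them along the line joining them. A tip of degree 3 has its third bond on this line, pointing outward, and so is not extreme.

### Planar stresses

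Every corner of the hull is a fan with angle at least $120^\circ$, so there are at least six corners.

The middle neighbor $w$ of a corner $v$ is interior. Otherwise $vw$ would be a chord of the hull. Unit bonds do not cross, so the bonds on one side would load only $v$ and $w$, necessarily along $vw$. Together with $vw$ they would carry a smaller stress.

Each corner thus accounts for four bond ends, its own three and one at an interior point. With at most thirteen bonds or seven points, there are exactly six corners. All their angles are $120^\circ$, and the outer bonds run along the sides.

A side longer than 1 contains another point. An equiangular hexagon cannot have exactly one such side, and two would require at least fourteen bonds and nine points. The hull is therefore the unit hexagon, and the stress is the wheel.

### Nonplanar stresses have at least seven extreme points

At a corner, the hull cuts out a convex spherical polygon whose perimeter is the sum of the face angles. This polygon contains the bond directions, which are at least $60^\circ$ apart. We claim that its perimeter is at least $240^\circ$.

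If one direction lies on the arc between two others, as in a fan, the polygon contains an arc of $120^\circ$. Its perimeter then exceeds $240^\circ$. Otherwise take any four directions. If they form a convex quadrilateral, the claim is immediate.

If one lies inside the triangle of the others, pull those three in to distance $60^\circ$ from it. The sides become $2\arcsin(\sin60^\circ\sin(\gamma_i/2))$, where the $\gamma_i\in(0,\pi)$ sum to $2\pi$. By strict concavity each side exceeds $2\gamma_i/3$, and the claim follows.

Equality thus requires exactly four bonds, running along the edges of the hull, with face angles of $60^\circ$. The angular defects of a convex polyhedron sum to $720^\circ$. There are therefore at least six corners, and six only for a regular octahedron.

If its edges were longer than 1, each would contain another point, which is too many. If they have length 1, the stress must alternate in sign around every corner. That is impossible on a triangular face.

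### Seven points

All seven points are now extreme. Suppose first that $v$ is a fan in a plane $\Pi$, with outer neighbors $a,b$ and middle neighbor $w$.

By (c), $a$ and $b$ share none of the other three points as a neighbor. One of them, say $a$, therefore has neighbors $v,w,x$ only. Then $x\in\Pi$, and $x$ is not bonded to $b$. The last two points $y,y'$ are off $\Pi$. By (a) and their degrees, $b$ and $x$ are bonded to both.

If $w$ were bonded to both $b$ and $x$, it would be their midpoint. By symmetry, assume it is not bonded to $b$. Then $b$ is a fan with neighbors $v,y,y'$. If $w$ is bonded to $y$ and $y'$, this contradicts (c). If it is not, $y$ and $y'$ form a diamond with tip $b$, contradicting (d).

Suppose next that all degrees are at least 4. The unbonded pairs then form disjoint paths and cycles. Three points have at most two common neighbors, so no two disjoint triples have all nine cross pairs bonded. Such triples would exist if the unbonded pairs formed only paths, or included a 3-cycle or a 4-cycle. They therefore include a cycle of length 5, 6 or 7.

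*Length 5.* The points form a regular pentagonal bipyramid, whose apexes are not in contact. Equilibrium on the ring gives all five bonds at an apex the same sign. This is impossible at an extreme point.

*Length 6.* One point, taken as origin, is bonded to two unit triangles $A_1A_2A_3$ and $B_1B_2B_3$. Here $A_i\cdot B_i=\frac12$ and $A_j\cdot B_i\le\frac12$. Put $e=(A_1+A_2+A_3)/\sqrt6$. Then $e\cdot B_i\le\sqrt{3/8}$. Also $e\cdot B_i>-\sqrt{3/8}$, since $B_i$ is within $96^\circ$ of $e$.

The projection of $B_i$ normal to $e$ lies in the $120^\circ$ sector centered on that of $A_i$. Two of these projections therefore make an angle of at least $90^\circ$. For that pair $B_i\cdot B_j\le\frac38$, whereas it must be $\frac12$.

*Length 7.* Label the points so that the unbonded pairs are $(i,i+1)$ modulo 7. Put $a_i=|x_i-x_{i+1}|^2-1\ge0$, with $a_1$ the smallest. The midpoint of $x_1x_2$ is the circumcenter of $x_4x_5x_6$. Call its barycentric coordinates $\lambda_4,\lambda_5,\lambda_6$. The angle at $x_5$ faces the shortest side and is acute, so $\lambda_5>0$.

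For any point $X$,
$$\sum_j\lambda_j|X-x_j|^2=\tfrac12\big(|X-x_1|^2+|X-x_2|^2\big)+\tfrac12(1-a_1).$$
Taking $X=x_3$ gives $2\lambda_4a_3=1+a_2-a_1\ge1$. Taking $X=x_7$ gives $2\lambda_6a_6\ge1$. Since $\lambda_4+\lambda_6<1$, we get $a_3+a_6>2$. But (c), applied to the path $3,6,4,7$, gives $a_3+a_6\le2$.

### At most twelve bonds

The remaining case has eight points, at most one of them not extreme. The degrees are $(2,4,3^6)$ or $(3^8)$.

For $(2,4,3^6)$, replace the point of degree 2 by one bond of length 2. This leaves seven extreme points, no three collinear. Let $c$ have degree 4, let $p,p'$ be the two points not bonded to it, and let $\Pi$ be the plane $cpp'$. All neighbors of $p$ and $p'$ lie in $\Pi$, for the following reasons.

- A common neighbor of $p$ and $p'$ has neighbors $c,p,p'$ and lies in $\Pi$. If $p,p'$ are bonded, one common neighbor fixes their planes as $\Pi$. If they are not, they have at least two common neighbors, with the same effect.
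- With no common neighbor, $p$ and $p'$ are bonded, and the neighbors of $c$ form two bonded pairs. By (a), the plane through $c$ and either pair contains both $p$ and $p'$.

At most one other point remains. Two would mean that $p,p'$ share both their other neighbors, leaving the last two points with degree 2. By (a) the stress is planar, a contradiction.

For $(3^8)$, suppose there is a triangle. It is coplanar with the third neighbors of its corners. These are distinct, since otherwise there is a diamond with two tips that are not extreme. The last two points are off the plane and have the same neighbors in it. They cannot have three, by (a). If they have two, the remaining third neighbor is left with degree 1.

Without triangles, the graph is the cube or the Möbius ladder, an 8-cycle with its four diameters [17]. The cube violates (c). In the ladder, (c) makes the diameter the middle bond of each fan, and there are at least seven fans.

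By (b), all bonds of the 8-cycle then have one sign. Each diameter is no stronger than the cycle bond following a fan at its end. Hence $\sum\omega_{ij}\ne0$. But equilibrium implies $\sum\omega_{ij}|x_i-x_j|^2=0$. This proves (G1).

### Thirteen bonds

The stress is nonplanar and has eight or nine points. Moving a point of degree 3 normal to its plane is a flex with $H=\sigma\neq0$. A point of degree 2 gives two transverse flexes, on which $H$ is definite. Such flexes at unbonded points are $H$-orthogonal. We show that the rank is at least 4.

Two points of degree 2 suffice, since $H$ is definite on their flexes if they are bonded. Suppose there is exactly one. With nine points, the others have degree 3, and we choose two that are bonded neither to it nor to each other.

With eight points, replace it by a bond of length 2. This amounts to letting it follow the midpoint of its neighbors, and splits off a block of rank 2. At least four points of degree 3 remain, two of them unbonded. Each has $\sigma\ne0$, since its three neighbors are extreme and so not collinear.

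Otherwise the degrees are $(4,4,3^6)$ or $(5,3^7)$. There are then six points of degree 3 with at most six bonds among them. In the second case, discard a point that meets three of the eight bonds among the seven.

Two of these six points can be deleted so that no two remaining bonds meet. If a point meets three bonds, delete it and then a point meeting two, if there is one. If none does, the graph consists of paths and cycles, and the claim is clear.

On the four remaining flexes, $H$ has blocks of size 1 or 2. By (b), a block of size 2 is nonsingular unless its points $v,a$ are regular fans in a common plane $\Pi$. We exclude such a pair, recalling that at most one point is not extreme.

*No common neighbor.* Then $v$ and $a$ are each the midpoint of two other points, which is impossible.

*One common neighbor $c_2$.* The other neighbors $c_1,c_3$ are 2 apart. Their midpoint is $v$, $a$ or $c_2$, so all other points are extreme. None of the remaining points $y_1,y_2,y_3$ is bonded to both $c_1$ and $c_3$.

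By (a), one of the two, say $c_3$, has no neighbor off $\Pi$. It must then be bonded to $c_2$ and to some $y_3\in\Pi$. The points $y_1,y_2$ are off $\Pi$, with the same neighbors among $c_1,c_2,y_3$. By (a) they are bonded to each other. As there are only thirteen bonds, they form a diamond.

This accounts for twelve bonds. By (d) or by its degree, each of $c_1$ and $y_3$ needs one more. They cannot be bonded to each other, so two more are needed, which is too many.

*Two common neighbors.* We have a diamond with tips $s,s'$, which can have no further common neighbor without overlap. Suppose $s$ has degree 3, so that $s'$ has degree at least 4. The third neighbor of $s$ is at distance $1+\sqrt3$ from $s'$. It is bonded to no neighbor of $s'$, and so has degree at most 2, which is impossible.

Hence both tips have degree 4. Let $s$ be bonded to $y_1,y_2$ and $s'$ to $y_3,y_4$. The $y_i$ form a 4-cycle. If $y_1,y_2$ are not bonded, they have the same three neighbors, contradicting (c).

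Otherwise the cycle is a rhombus with unit triangles $sy_1y_2$ and $s'y_3y_4$ on opposite sides, and all six points are coplanar by (a). By (c) both triangles point outward. Then $|s-s'|>\sqrt3$, a contradiction.

### Proof of (G2)

Suppose the set contains a wheel. The at most two further contacts have ends outside it. At each outside point they are linearly independent, because the midpoint of two opposite rim points is occupied. They therefore carry no stress, every flex of the wheel extends to them, and the rank is 4.

If there is no wheel, every stress has at least thirteen bonds and eight points. Two independent stresses would together have a point of degree 2 or 3, where their values are proportional. A combination would then have at most twelve bonds. So the stress is unique.

If it has thirteen bonds, its rank is at least 4, and one further contact lowers the rank by at most 2. If it has fourteen, there is either a point of degree 2 or at least four points of degree 3, two of them unbonded. The rank is then at least 2.

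## IV. Pressure difference and contact clusters

We use a periodic box of side $L$, with $\Psi$ smoothly cut off between $L/4$ and $L/3$. The grand partition function satisfies $L^{-3}\ln\Xi\to\beta p$ [18]. The hard core bounds the tail energy of any one particle. It also bounds the derivatives, up to order 13, of the total tail energy $U=\sum\Psi(r_{ij})$. All constants below are independent of $L$.

Interpolate linearly between the two cores, and let $E$ now denote the interpolated factor. With $\Delta_0$ the difference of the two factors, the derivative of $\ln\Xi$ along the interpolation is the one-bond case, with $\Delta=\Delta_0$ and $F=1$, of
$$T[\Gamma,\Delta,F]=\frac1\Xi\sum_N\frac{z^N}{N!}\sum_{\text{copies of }\Gamma}\int F\,\Delta(r_0)\prod_{e\in\Gamma\setminus0}E'(r_e)\prod_{e\notin\Gamma}E(r_e)\,e^{-U}dx .$$
Here $\Gamma$ is a connected graph with a root bond 0, and $r_e$ is the length of the pair $e$.

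To bound such a term, drop the factors $E\le1$ between the cluster and the other particles, and bound the corresponding tail energy. The other particles then sum to $\Xi$, which leaves
$$|T|\le CL^3\int|F|\,|\Delta(r_0)|\prod_{e\in\Gamma\setminus0}E'(r_e).\tag{4}$$
The integral runs over cluster positions modulo translation, subject to the hard core. The factor $|F|$ is maximized over the other particles.

In particular $|\beta p-\beta p^*|\le C\|\Delta_0\|_1$. We may therefore convolve both measures with one smooth kernel of width $\xi^{14}$, at a cost $O(\xi^{14})$. This preserves the equality of moments. It also makes $E$ smooth, with $E'\le C\xi^{-14}$ supported in the layer $|r-1|\le2\delta$.

Define $\Delta_{j+1}(r)=\int_0^r\Delta_j$. For $j<J$ the moment conditions confine $\Delta_j$ to the layer, and Taylor's formula gives
$$\|\Delta_j\|_\infty\le C\xi^j,\qquad\|\Delta_j\|_1\le C\xi^{j+1}.\tag{5}$$

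### Local coordinates

For $\Gamma$ with at most fourteen bonds, consider the packings in which all its bonds are contacts. Modulo translation they form a compact set. Near a packing without stress, the bond lengths are part of a coordinate system.

Near a stressed packing, choose a stressed bond $f$. By (G2) the other lengths $r'$ are independent. At fixed $r'$, the length $r_f$ is stationary, with Hessian $H/\omega_f$. The Morse lemma with parameters [19] gives coordinates $(r',q,q')$ in which
$$r_f=R(r',q')+Q(q).\tag{6}$$
Here $Q$ is a nondegenerate quadratic form. It has four variables if $\Gamma$ has at most thirteen bonds, and two otherwise.

Finitely many such charts cover all cases, and we use a partition of unity. We choose $\delta\le\frac14$ so small that the charts cover the domain of (4). We also require that pairs not in contact at the center of a chart stay beyond the layer throughout it.

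For $Q$ in $l\ge2$ variables, scaling gives
$$\int_{\ell\le|q|\le2\ell}|g(c+Q(q))|\,d^lq\le C\ell^{\,l-2}\|g\|_1 .\tag{7}$$
Sum over dyadic $\ell$. For $l=4$ the result is $C\|g\|_1$. For $l=2$ it is at most $C\|g\|_1\ln(1/\xi)+C\xi^{28}\|g\|_\infty$, and the last term is negligible for $g=E'$ or $\Delta_{13}$. For bounded $F$ we obtain
$$L^{-3}|T[\Gamma,\Delta_j,F]|\le\begin{cases}C\|\Delta_j\|_1,&\text{at most 13 bonds},\\ C\xi^{14}\ln(1/\xi),&\text{14 bonds},\ j=13.\end{cases}\tag{8}$$

### Integration by parts

Let $X$ be a vector field on the cluster coordinates, with $Xr_0=1$ and $Xr_e=0$ for the other bonds. Then $\Delta_j(r_0)=X\Delta_{j+1}(r_0)$, and
$$T[\Gamma,\Delta_j,F]=-T[\Gamma,\Delta_{j+1},\operatorname{div}(FX)-F\,XU]-\sum_{e\notin\Gamma}T[\Gamma+e,\Delta_{j+1},F\,Xr_e].\tag{9}$$
A new bond either joins two cluster particles or attaches a new one. Since $X$ preserves the existing bonds, $E''$ never appears.

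For smooth $X$, the amplitudes are polynomials in derivatives of $U$ with smooth coefficients, so they stay bounded. After $j$ steps there are boundedly many types of terms, each with at most $j+1$ bonds.

By (G1), the Jacobian $\mathsf J$ of the bond lengths has full rank for up to eleven bonds. We take for $X$ the root column of $\mathsf J^T(\mathsf J\mathsf J^T)^{-1}$. Eleven steps are thus possible, and (5) and (8) prove (1) for $J\le12$.

Now let $J=14$. After eleven steps, the only obstruction comes from wheel graphs near the planar wheel. We separate these with a smooth cutoff $\zeta$ that is invariant under rigid motions and the symmetries of the graph. They are treated in section V.

All other terms admit a twelfth step, after which they have at most thirteen bonds. In a chart without stress, a thirteenth step and (8) give $O(\xi^{14}\ln(1/\xi))$. The same holds if there is a stress that does not involve the root. In that case $\Gamma$ is a wheel with a dangling root, and $X$ moves the free end.

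In the remaining charts we use (6) with $f=0$ and $q\in\mathbb R^4$. Cut off smoothly at $|q|\sim\sqrt\xi$. The inner part is at most $C\xi^2\|\Delta_{12}\|_\infty\le C\xi^{14}$. In the outer part, apply (9) with $X=\nabla Q/|\nabla Q|^2$, which is of size $|q|^{-1}$. Three kinds of terms result.

1. With no new bond, the amplitude is $O(|q|^{-2})$, and (7) gives $O(\xi^{14}\ln(1/\xi))$.
2. With a bond to a new particle, the amplitude is $O(|q|^{-1})$. The new particle integrates to a constant, and (7) gives $O(\xi^{14})$.
3. With a new bond $e$ inside the cluster, the amplitude is again $O(|q|^{-1})$, and a further argument is needed.

In the third case, (G2) shows that $dr_e$ is independent of $dr'$ at the center of the chart. Choose a hyperplane of $q$-space on which $dr_e$ vanishes there. The form $Q$ has rank at least 2 on it. Take linear coordinates $q_1,q_2,q_3$ on the hyperplane, with $Q$ nondegenerate in $q_1,q_2$.

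After shrinking the chart, $r',r_e,q_1,q_2,q_3$ are part of a coordinate system, and $r_0$ is a Morse function of $q_1,q_2$. Integration over these two gives $O(\xi^{14}\ln(1/\xi))$. The amplitude is at most $C/(|q_3|+\sqrt\xi)$, which gives one more logarithm. Hence all terms other than the wheel term are $O(\xi^{14}\ln^2(1/\xi))$.

## V. Cancellation of the wheel term

The wheel term arises when each of the first eleven steps adds a bond. For a given root, its amplitude is
$$F_0=\sum_{\text{orders}}\ \prod_{e}(-Xr_e),$$
where each $X$ belongs to the graph $\Gamma$ built so far.

At the planar wheel $\sum_e\omega_e\,dr_e=0$. At every step, the numbers $-\omega_eXr_e/\omega_0$ for the missing bonds therefore sum to 1. Summing over orders gives
$$F_0=\prod_{e\ne0}\frac{\omega_0}{\omega_e}=1\tag{10}$$
at the planar wheel, whichever bond is the root.

The other particles, together with the tails, contribute a weight $W(x_1,\dots,x_7)$ that does not depend on the root. It has uniformly bounded derivatives up to second order. Indeed, a first derivative produces at most one factor $E'(|x_i-y|)$, with $y$ an outside particle. In the second derivative we let $y$ move with $x_i$, so that at most one more factor $E'$ appears. These factors either form a forest, or join one $y$ to two cluster particles. In bipolar coordinates the latter case gives
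$$\int E'(|y-x_i|)E'(|y-x_j|)\,dy\le C/|x_i-x_j|,$$
which is bounded.

Let $1+s_e$ be the twelve bond lengths, and put $t=\sum\omega_es_e$. Let $D_0(s)$ be the joint density of the lengths under the weight $\zeta F_0W$, per unit volume. Up to a combinatorial factor, the wheel term is
$$\sum_{\text{roots}}\int D_0(s)\,\Delta_{11}(1+s_0)\prod_{e\ne0}E'(1+s_e)\,ds .\tag{11}$$

Integrate out the rigid motions and use (6), with the same $f$ for every root. Then $D_0=\int\delta(\tau-Q(q))\,a(s',q)\,d^4q$, where $s'$ denotes the other eleven variables and $\tau=t/\omega_f+O(|s|^2)$. The amplitude $a$ has bounded second derivatives, and we may replace it by its even part in $q$.

For a *smooth* amplitude and signature $(1,3)$, stationary phase [19] expands the Fourier transform in $\tau$ in terms $\operatorname{sgn}(\eta)\,\eta^{-2-j}$, $j\geq0$. These are the transforms of multiples of $\tau^{1+j}\ln|\tau|$. Hence
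$$\int\delta(\tau-Q)\,a\,d^4q=\alpha\,\tau\ln|\tau|+\text{a }C^3\text{ function}.\tag{12}$$
Here $\alpha$ is smooth in $\tau$ and in any parameters. At $\tau=0$ it is a fixed nonzero multiple of $a|_{q=0}$.

We apply (12) to the part $a(s',0)\chi(q)$ of our amplitude, with $\chi$ a fixed even cutoff equal to 1 near 0. The remainder is $O(|q|^2)$, with first derivatives $O(|q|)$ and bounded second derivatives.

By scaling, the part of the remainder in a smooth dyadic shell $|q|\sim\ell$ gives a density $O(\ell^4)$. Its first derivatives in $(s',\tau)$ are $O(\ell^2)$ and its second derivatives are $O(1)$. Subtract its first-order Taylor polynomial at $s=0$. Each shell with $\ell^2\ge|s|$ then contributes $O(|s|^2)$, and all smaller shells together contribute $O(|s|^2)$. Thus
$$D_0(s)=\kappa\,t\ln|t|+(\text{affine function of }s)+O\big(|s|^2\ln(1/|s|)\big).\tag{13}$$
By (10), $\kappa$ is the same for all twelve roots.

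The affine part drops out of (11), because $\Delta_{12}$ and $\Delta_{13}$ vanish outside the layer. The remainder contributes $O(\xi^{14}\ln(1/\xi))$.

The singular part is potentially of order $\xi^{13}$ for each root. But exchanging the six spoke variables with the six rim variables sends $t$ to $-t$, and $t\ln|t|$ is odd. The spoke roots therefore cancel the rim roots exactly.

Integrating along the interpolation and letting $L\to\infty$ completes the proof of (1).

## VI. Limit of accuracy

We now prove (3), and may assume that $J\ge16$ is even. Let $P$ be smooth, even and supported in $[-1,1]$. Assume that $|P'|\le\frac12$ and that the moments of $P$ of order less than $J$ vanish. For $0\le\lambda\le1$, let $\nu_\lambda$ have density
$$\xi^{-1}\big[\tfrac12+\lambda P'((s-1)/\xi)\big],\qquad|s-1|\le\xi .$$
Its moments of order up to $J$ do not depend on $\lambda$.

The coefficient $b_7$ is a polynomial in the configuration integrals of at most seven particles in a large periodic box. It is thus a polynomial in $\lambda$ of degree at most 21.

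Near a packing without stress, the contact lengths are coordinates. The contribution of that neighborhood is a smooth function integrated against copies of $\nu_\lambda$, so it varies with $\lambda$ only by $O(\xi^J)$. By (G1), the wheel is the sole exception. Up to $O(\xi^J)$, the coefficient of $\lambda^{12}$ in $b_7$ is therefore a fixed positive multiple of
$$S=\xi^{12}\int D(\xi x)\prod_{e=1}^{12}P(x_e)\,dx ,$$
where $D$ is the joint density of the bond lengths under the smooth weight $\zeta$.

Let $\Theta(s)$ be the sum of the six angles at the center, computed from the bond lengths, minus $2\pi$. Where $\Theta=0$, the lengths are realized by a planar figure, which is stressed. Hence the smooth hypersurfaces $\Theta=0$ and $\tau=0$ coincide. By (12),
$$D=\alpha\,\Theta\ln|\Theta|+\text{a }C^3\text{ function},$$
with a new smooth coefficient $\alpha(\xi x)=\alpha_0+\xi\alpha_1(x)+O(\xi^2)$. Here $\alpha_0\ne0$ and $\alpha_1$ is linear.

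Write $a_j$ and $c_j$ for the spoke and rim components of $x$, and $t=\sum(a_j-c_j)$. The law of cosines gives
$$\Theta(\xi x)=-\tfrac2{\sqrt3}\,\xi t+\xi^2h+O(\xi^3),$$
$$h=\frac1{3\sqrt3}\sum_{j=1}^6\big[c_j^2-a_j^2+8a_ja_{j+1}-4c_j(a_j+a_{j+1})\big].$$

Polynomials of degree less than 12 integrate to zero against $\prod P$. The term $t\ln|t|$ vanishes by the exchange of spokes and rim. Since $u\ln|u|$ is absolutely continuous, we may expand to the next order under the integral. This gives $S=\xi^{14}I+o(\xi^{14})$, with
$$I=\int\Big(\alpha_0h-\tfrac2{\sqrt3}\alpha_1t\Big)\ln|t|\prod P(x_e)\,dx .$$

In this integral, $\ln|t|$ may be replaced by $-\frac12\int e^{i\eta t}d\eta/|\eta|$. The Fourier transform $\tilde P$ is real and even. A spoke variable turns one factor $\tilde P$ into $-i\tilde P'$, and a rim variable turns it into $+i\tilde P'$.

The squares in $h$ cancel, and its other terms give $-(32/\sqrt3)\tilde P^{10}\tilde P'^2$. The term $\alpha_1t$ gives a constant times $(\tilde P^{12})''$, which we integrate by parts twice. The result is
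$$I=\frac{16\alpha_0}{\sqrt3}\int\tilde P^{10}\tilde P'^2\frac{d\eta}{|\eta|}+c'\int\tilde P^{12}\frac{d\eta}{|\eta|^3},\tag{14}$$
with $c'$ independent of $P$.

Take $P$ proportional to $\Lambda^{-J}(d/dx)^J[\chi(x)\cos\Lambda x]$, with $\chi$ an even bump function. Before normalization, the first integral in (14) is of exact order $\Lambda^{-1}$ for large $\Lambda$, and the second is $O(\Lambda^{-3})$. We fix $\Lambda$ so large that $I\ne0$.

A polynomial of bounded degree with a nonconstant coefficient of order $\xi^{14}$ varies by at least a constant times $\xi^{14}$ on $[0,1]$. Taking $\nu=\nu_0$ and $\nu^*=\nu_\lambda$ for a suitable $\lambda$ proves the first part of (3).

For repulsive potentials of bounded range, the Mayer coefficients are bounded by a fixed geometric sequence [18]. On a small fixed interval $[0,z_1]\subset[0,z_0]$, the pressure difference therefore equals its Taylor polynomial of degree $M=O(\ln(1/\xi))$, up to $O(\xi^{15})$. Markov's inequality bounds the seventh derivative of this polynomial by $(2M^2/z_1)^7$ times its maximum. This gives the second part of (3).

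## VII. Repulsive internal energy and transformation to unit diameter

Let $n(r)$ be the pair distribution function, and put
$$Y(r)=2\pi\rho^2r^2\,n(r)/E(r).$$
Where $E=0$, the quotient is defined by omitting that factor from the Gibbs weight.

The first eleven steps of section IV apply to $\Delta_0=g^{(11)}$ for any test function $g$ supported in the layer. They give $|\int g^{(11)}Y|\le C\|g\|_1$. Thus $Y$ has eleven bounded derivatives across the core, uniformly in the volume and the profile. On removing the smoothing, this holds for stepped cores as well.

We now restore the diameter $d(\beta)$, so that the steps of (2) lie at $s_id$. We work in a one-phase region, where the usual thermodynamic routes apply. As in Ref. [4], let
$$u=\frac\rho2\int\psi\,n\,d\vec r,\qquad v=\frac\rho6\int\nabla\!\cdot\!(\vec r\psi)\,n\,d\vec r .$$
With $G(r)=\int_d^rY$, the repulsive energy and the virial theorem read
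$$\rho u_0=-\int Y\,\partial_\beta E\,dr=\frac{\partial}{\partial\beta}\sum_ic_iG(s_id)\Big|_{G},$$
$$\beta p=\rho+\tfrac13\sum_ic_is_id\,Y(s_id)+\beta\rho(u-v).$$

The part of the derivative that acts on $d$ contains the same sum as the virial theorem. Hence
$$\rho u_0=(\beta p-\rho-\beta\rho u+\beta\rho v)\frac{\partial\ln d^3}{\partial\beta}+\rho u_s,\tag{15}$$
$$\rho u_s=\sum_i\big[\dot c_i\,G(s_id)+c_i\dot s_i\,d\,Y(s_id)\big],$$
where the dot denotes $\partial/\partial\beta$. The first term of (15) is the expression of Høye and Reiner. The second comes from the change in shape of the core.

By the smoothness of $Y$,
$$\rho u_s=\sum_{j=2}^{11}\frac{\dot M_j}{j!}\,d^jY^{(j-1)}(d)+O\Big(\sum_i|\dot c_i||s_i-1|^{12}+c_i|\dot s_i||s_i-1|^{11}\Big),\tag{16}$$
where the $M_j$ are the moments of the stepped core. The contact value is thus still supplied by the virial theorem. The slope at contact enters only through the variance, and higher derivatives through higher moments.

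Following Ref. [4], put $\rho_1=\rho d^3$, $\beta_1=\beta/d^3$, $r_1=r/d$ and $\psi_1(r_1)=d^3\psi(r)$, and let $A_1=\beta_1\,\partial\ln d^3/\partial\beta_1$. Define $u_1$, $v_1$ and $u_{s1}$ by the formulas above in the new variables, with the dot now meaning $\partial/\partial\beta_1$.

The scaled fluid depends on $\beta_1$ through the steps and through the tail, for which
$$\frac{\partial(\beta_1\psi_1)}{\partial\beta_1}=\psi_1+\tfrac13A_1\nabla_1\!\cdot\!(\vec r_1\psi_1).$$
Its reduced excess free energy density $\Phi_1$ therefore satisfies $\partial\Phi_1/\partial\beta_1=\rho_1(u_1+A_1v_1+u_{s1})$. The inverse compressibility is $a=\partial\beta p/\partial\rho=1+\rho_1\partial^2\Phi_1/\partial\rho_1^2$, so that
$$\frac{\partial a}{\partial\beta_1}=\rho_1\frac{\partial^2}{\partial\rho_1^2}\Big[\rho_1\big(u_1+A_1v_1+u_{s1}\big)\Big].\tag{17}$$

For $k=1$ we have $u_{s1}=0$, and (17) is the transformed equation of Ref. [4]. For larger $k$ it is the exact consistency condition of a fluid whose pressure agrees with that of the soft fluid to the order (1). Equations (15) and (17) hold equally if $d$ is taken at the innermost step. The transformed system then again consists of unit hard spheres with a temperature-dependent interaction.

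## VIII. Conclusion

We have determined how accurately a soft core can be represented by finitely many of its moments. Each step of a Gaussian stepped core gains two orders in the softness, up to seven steps and order 14, and no further moments can raise this order. The bounds need no assumption on the decay of correlations, so they also hold at coexistence and at a critical point. Since the steps depend only on temperature, the transformation of Høye and Reiner survives with the single additional term $u_{s1}$.

The results are asymptotic. We have not evaluated $C$ or $\delta$, and make no numerical claim for the Lennard-Jones potential. The upper and lower bounds on the pressure differ by logarithms.

The bounds concern the replacement of the core, and they do not control the separate error of the closure used to solve (17). That closure must supply $Y$ across the steps. The soft mean spherical form [20] is a natural candidate, and its numerical performance in (17) remains to be tested.
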